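\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\title[Generic permutations, homeomorphisms and isometries]{Generic measure preserving
homeomorphisms and isometries are induced by generic permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\QU}{\mathbb{QU}}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\M}{\mathbf M}
\newcommand{\aaa}{\mathfrak A}
\newcommand{\ca}{2^{\N}}
\newcommand{\inv}{^{-1}}
\newcommand{\Homeo}{{\rm Homeo}(\ca,\mu)}
\newcommand{\Iso}{{\rm Iso}(\QU)}
\newcommand{\Sym}{{\rm Sym}(\Omega)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
C. Rosendal proved that the generic measure preserving homeomorphism of Cantor space and the
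generic isometry of the rational Urysohn space are conjugate to their non-zero powers and extend
to actions of the finite ad\`eles. We give a short, self-contained proof. The infinite symmetric
group acts naturally on both spaces, in such a way that generic permutations act as generic
automorphisms. This reduces the theorem to the case of a countable set with no structure, where
it is a matter of counting cycles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mu$ be the coinflipping measure on Cantor space $\ca$ and let $\B_\infty$ be the algebra of
clopen sets. Stone duality identifies the group $\Homeo$ of measure preserving homeomorphisms
with the automorphism group of the countable structure $(\B_\infty,\mu)$. A second countable
structure of interest is the {\em rational Urysohn space} $\QU$. Up to isometry, it is the only
countable rational metric space in which every rational one point extension of a finite subspace
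is realised. We write $\Iso$ for its isometry group. Both groups are Polish in the topology of
pointwise convergence, where $\B_\infty$ and $\QU$ are taken to be discrete.

Each of the two groups has a comeagre conjugacy class, whose members are called {\em generic}.
For $\Homeo$ this is due to A. S. Kechris and C. Rosendal \cite{KR}, and for $\Iso$ to
S. Solecki \cite{solecki}, who relied on a theorem of B. Herwig and D. Lascar \cite{HL}. Our aim
is to give a simple proof of the following theorem, in which $\aaa$ denotes the locally compact
ring of finite ad\`eles.

\begin{thm}[C. Rosendal \cite{rosendal}]\label{main}
Let $G$ be $\Homeo$ or $\Iso$ and let $g\in G$ be generic. Then $g$ is conjugate to $g^n$ for
every integer $n\neq 0$. Moreover, there is a topological group embedding
$\phi\colon(\aaa,+)\to G$ with $\phi(1)=g$. In particular, $g$ has roots of all orders and is the
action of $1$ in an action of $(\Q,+)$.
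\end{thm}

The proof in \cite{rosendal} works upwards from $\Z$. Roots of finite automorphisms are obtained
by cyclically permuting the factors of an $n$-fold amalgam, and an induction then makes an element
and its $n$th power generic at the same time. To reach $\aaa$, one proves a conjugacy lemma
relative to a finite substructure, uses it to choose a tower of roots with prescribed periods, and
completes the resulting copy of $\Q$. Conjugacy with the powers was later established by S. Song
\cite{song} for the generic automorphism of Hall's universal group. Cyclic amalgams also give the
analogous statement for the model theoretic notion of a generic automorphism of a stable structure
(see P. Kowalski and P. U\u gurlu Kowalski \cite{KK}). For recent work on roots of generic
elements of Polish groups, see R. Carroy and J. Melleray \cite{CM}.

We shall not need any of these steps. Let $\Omega$ be a countably infinite set and give $\Sym$ the
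topology of pointwise convergence. The generic permutations of $\Omega$ are those with no infinite
cycle and with infinitely many cycles of each finite length (see J. K. Truss \cite{truss}); the
reader may take this as the definition. For permutations, Theorem \ref{main} takes a few lines,
and the following result carries it over to $G$.

\begin{thm}\label{transfer}
Let $G$ be $\Homeo$ or $\Iso$. There is a topological group embedding $\Phi\colon\Sym\to G$ that
maps every generic permutation to a generic element of $G$.
\end{thm}

The idea is to build the two spaces out of $\Omega$ without making any choices, using the finite
subsets of $\Omega$ as labels. A generic permutation contains a copy of every permutation of a
finite set. Whichever finite configuration we are asked to realise, some invariant set of labels
will therefore realise it already.

We are not aware of an earlier statement of Theorem \ref{transfer}, but the tools have a history.
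The criterion for genericity in Section \ref{criterion} is the usual Fra\"iss\'e argument, as in
\cite{truss,HHLS,KR}. Building the Urysohn space by a tower of canonical extensions is due to
M. Kat\v etov \cite{katetov}, and V. V. Uspenskij \cite{uspenskij} used such towers to embed
groups. Related constructions are found in \cite{BM,KM}, and a version adding several points at a
time in \cite{melleray}. What we add to the tower is the labelling of the new points by $\Omega$.
No result of \cite{rosendal} is used below. Nor do we assume the theorems of
\cite{KR,solecki,HL}: the existence of the two comeagre classes comes out of the proof.

\section{Powers of generic permutations}

\subsection{Generic permutations}
We use two properties of a generic permutation $\sigma$ of $\Omega$. One is that its orbits are
finite. The other is obtained by picking cycles of the required lengths:
\begin{itemize}
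\item[$(*)$] If $\gamma$ is a permutation of a finite set $\Gamma$ and $E\subseteq\Omega$ is
finite, there is a $\sigma$-invariant set $F\subseteq\Omega\setminus E$ such that $(F,\sigma|_F)$
is isomorphic to $(\Gamma,\gamma)$.
\end{itemize}

\subsection{The ring of finite ad\`eles}
Recall that $\aaa$ is the restricted product of the fields $\Q_p$ with respect to the rings
$\Z_p$. It contains $\Q$ as a dense subring and $\hat\Z=\prod_p\Z_p$ as a compact open subring,
and $\Q\cap\hat\Z=\Z$ (see \cite{cassels}). The open subgroups $q\hat\Z$, where $q\in\Q_{>0}$,
form a neighbourhood basis at $0$. As $\Q$ is dense and $\Q\cap q\hat\Z=q\Z$, the inclusion of
$\Q$ induces an isomorphism $\Q/q\Z\cong\aaa/q\hat\Z$.

\begin{prop}\label{adeles}
There is a topological group embedding $\tau\colon(\aaa,+)\to\Sym$ such that $\tau(r)$ is a
generic permutation for every rational $r\neq0$.
\end{prop}

\begin{proof}
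We may take $\Omega$ to be the countable set
$$
\Omega=\bigsqcup_{q\in\Q_{>0}}\aaa/q\hat\Z,
$$
and we let $\tau(t)$ be translation by $t$. The point stabilisers are the subgroups $q\hat\Z$.
They are open and form a neighbourhood basis at $0$, so $\tau$ is a topological embedding.

A rational $r\neq 0$ has finite order in the infinite group $\Q/q\Z$. Hence $\tau(r)$ splits
$\aaa/q\hat\Z$ into infinitely many cycles, all having this order as their length. For $q=m|r|$
the order is $m$, so every length $m\geq1$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{transfer}]
The embedding $\Phi\circ\tau\colon\aaa\to G$ sends each non-zero rational to a generic element.
In particular, the image of $1$ is conjugate to $g$. Composing with an inner automorphism of $G$,
we get an embedding $\phi$ with $\phi(1)=g$ and with $\phi(r)$ generic for all rational $r\neq0$.
So, for $n\neq 0$, the element $g^n=\phi(n)$ is conjugate to $g$, while $\phi(1/n)$ is an $n$th
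root of $g$.
\end{proof}

\section{Recognising generic automorphisms}\label{criterion}

Let $\M$ be $(\B_\infty,\mu)$ or $\QU$ and let $G={\rm Aut}(\M)$. In the first case, a {\em block}
is a finite measured Boolean algebra with $2^k$ atoms, each of measure $2^{-k}$, for some
$k\geq 0$. In the second case, it is a finite rational metric space. The {\em trivial} block is
$\{0,1\}$, resp. $\emptyset$. Embeddings are always required to preserve the measure, resp. the
metric. The following two known facts are checked in Sections \ref{finite1} and \ref{finite2}.
\begin{itemize}
\item[(F1)] Any isomorphism between two blocks in $\M$ extends to an element of $G$.
\item[(F2)] Any non-empty open subset of $G$ contains a set $\{h\in G\mid h|_\B=\beta\}$, where
$\beta$ is an automorphism of a block $\B\subseteq\M$.
\end{itemize}
Let us call $g\in G$ {\em rich} if it satisfies the following conditions.
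\begin{itemize}
\item[(a)] Each finite subset of $\M$ lies in a $g$-invariant block $\A\subseteq\M$.
\item[(b)] Suppose $\A\subseteq\M$ is a $g$-invariant block, $\B\supseteq\A$ is an abstract block,
and $\beta$ is an automorphism of $\B$ extending $g|_\A$. Then there is an embedding
$j\colon\B\to\M$ with $j|_\A={\rm id}$ and $gj=j\beta$.
\end{itemize}

\begin{lemme}\label{rich}
If $G$ has a rich element, then the rich elements form a dense $G_\delta$ conjugacy class. Thus
every rich element is generic.
\end{lemme}

\begin{proof}
For a fixed finite subset, (a) is an open condition on $g$. For fixed $\A$, $\B$ and $\beta$, so
is the condition that either $g|_\A\neq\beta|_\A$ or an embedding $j$ as in (b) exists. Up to
isomorphism over $\A$ there are only countably many such data, so the rich elements form a
$G_\delta$ set. This set is clearly invariant under conjugation.

Let $g$ and $g'$ be rich, and let $\theta$ be an isomorphism from a $g$-invariant block onto a
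$g'$-invariant block such that $\theta g=g'\theta$. By (a) for $g$ and (b) for $g'$, we can extend
$\theta$ to another such map whose domain contains any given element of $\M$. By symmetry, the
same holds for the range. Going back and forth from the trivial block, we obtain an element of $G$
conjugating $g$ to $g'$.

Finally, let $g$ be rich and let $\B$ and $\beta$ be as in (F2). Applying (b) over the trivial
block, we find an embedding $j\colon\B\to\M$ with $gj=j\beta$. By (F1), $j$ extends to some
$f\in G$, and then $f\inv gf|_\B=\beta$. So the conjugacy class of $g$ is dense.
\end{proof}

To prove Theorem \ref{transfer}, it now suffices to embed $\Sym$ into $G$ so that generic
permutations become rich.

\section{Powers of generic measure preserving homeomorphisms}

\subsection{Finite measured algebras}\label{finite1}
Let $\theta\colon\A\to\A'$ be a measure preserving isomorphism between finite subalgebras of
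$\B_\infty$. For large $n$, both lie in the block $\B$ of sets depending only on the first $n$
digits. An atom of $\A$ and its image contain equally many atoms of $\B$, so $\theta$ is induced
by a permutation of $\{0,1\}^n$. Applying this permutation to the first $n$ digits gives an
element of $\Homeo$ that extends $\theta$ and leaves $\B$ invariant. This proves (F1) and, taking
$\theta=h|_\A$ for $h\in\Homeo$, also (F2).

\subsection{The space of choice functions}
Let $\mathcal D$ be the family of subsets of $\Omega$ whose cardinality is one of
$2,4,8,\ldots$, and put
$$
X=\prod_{F\in\mathcal D}F.
$$
Thus a point $x\in X$ chooses an element $x(F)$ from each $F\in\mathcal D$. We give $X$ the
product topology and the product of the uniform probability measures. Each of the countably many
factors is a copy of some $\{0,1\}^k$, so $X$ can be identified with $(\ca,\mu)$. The formula
$$
(\sigma x)(\sigma F)=\sigma(x(F))
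$$
defines an action of $\Sym$ on $X$ by measure preserving homeomorphisms.

\begin{prop}\label{measure}
This action defines a topological group embedding of $\Sym$ into $\Homeo$ under which generic
permutations are rich.
\end{prop}

\begin{proof}
For finite $E\subseteq\Omega$, let $\B_E$ be the block of clopen sets depending only on the
coordinates $F\subseteq E$. These blocks form a directed family with union $\B_\infty$. A
permutation fixing $E$ pointwise fixes $\B_E$ pointwise, so the homomorphism is continuous.
Conversely, for distinct $i,i'\in\Omega$, a permutation that leaves the clopen set
$\{x\mid x(\{i,i'\})=i\}$ invariant must fix $i$. So the homomorphism is a topological embedding.

Now let $\sigma$ be generic. Any finite subset of $\Omega$ lies in a finite $\sigma$-invariant set
$E$, and then $\B_E$ is $\sigma$-invariant. This gives (a).

Let $\A$, $\B$ and $\beta$ be as in (b), where we may assume $\B\neq\A$, and choose $E$ with
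$\A\subseteq\B_E$. Let $P$ and $Q$ be the sets of atoms of $\A$ and $\B$, and let $p\colon Q\to P$
send each atom of $\B$ to the atom of $\A$ above it. Then $\beta$ permutes both $P$ and $Q$, and
$p\beta=\beta p$. Each fibre of $p$ has $m=|Q|/|P|$ elements, and $m\geq 2$ is a power of $2$.
Consider the set of sections
$$
\Gamma=\{s\colon P\to Q\mid p\circ s={\rm id}_P\}.
$$
It has $m^{|P|}$ elements and is permuted by $s\mapsto\beta s\beta\inv$. By $(*)$, we can identify
$\Gamma$ with a $\sigma$-invariant set $F\subseteq\Omega\setminus E$ in such a way that
$\sigma(s)=\beta s\beta\inv$ for $s\in F$. Note that $F\in\mathcal D$.

Each $x\in X$ now determines a section $s_x=x(F)$, as well as the atom $a_x\in P$ containing $x$.
These satisfy $s_{\sigma x}=\beta s_x\beta\inv$ and $a_{\sigma x}=\beta(a_x)$. So the continuous
map
$$
\pi\colon X\to Q,\qquad \pi(x)=s_x(a_x),
$$
satisfies
$$
p(\pi(x))=a_x\qquad\text{and}\qquad\pi(\sigma x)=\beta(\pi(x)).
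$$
For $b\in Q$, we have $\pi(x)=b$ if and only if $a_x=p(b)$ and $s_x(p(b))=b$. These two events
have measures $1/|P|$ and $1/m$, and they are independent because $F\not\subseteq E$. Hence
$\pi\inv(b)$ has measure $1/|Q|$, and $j(b)=\pi\inv(b)$ defines a measure preserving embedding of
$\B$ into $\B_\infty$. The two identities for $\pi$ say that $j|_\A={\rm id}$ and
$\sigma j=j\beta$.
\end{proof}

With Lemma \ref{rich}, this proves Theorems \ref{transfer} and \ref{main} for $\Homeo$.

\section{Powers of generic isometries}

\subsection{Finite metric spaces}\label{finite2}
For $\QU$, (F1) is the standard homogeneity property, obtained by going back and forth with one
point extensions. Fact (F2) follows from Solecki's theorem on extending partial isometries
\cite{solecki}, of which J. Hubi\v cka, M. Kone\v cn\'y and J. Ne\v set\v ril \cite{HKN} have
given a combinatorial proof. We only need to extend one map, and for completeness we include a
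direct argument for this case. It uses a cyclic graph like the one in the proof of Rohlin's Lemma
for isometries in \cite{rosendal}. A reader willing to quote \cite{solecki} may skip it.

\begin{lemme}\label{periodic}
Let $h\in\Iso$ and let $\A\subseteq\QU$ be finite. There are a finite rational metric space
$\B\supseteq\A$ and an isometry $\beta$ of $\B$ that agrees with $h$ on $D=\A\cap h\inv[\A]$.
\end{lemme}

\begin{proof}
We may assume that $|\A|\geq2$ and $D\neq\emptyset$, since otherwise the identity of $\A$ will do.
Rescale the metric so that distances in $\A$ are integers, let $\Delta$ be the diameter of $\A$,
and let $N>\Delta|\A|$ be a multiple of $|\A|!$. Form a graph on $\A\times\Z$ with
\begin{itemize}
\item a {\em horizontal} edge of length $d(a,b)$ between $(a,i)$ and $(b,i)$, for $a\neq b$,
\item a {\em vertical} edge of length $0$ between $(a,i+1)$ and $(ha,i)$, for $a\in D$.
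\end{itemize}
The map $(a,i)\mapsto h^ia$ preserves the lengths of edges. So a path from $(a,i)$ to $(b,i')$ has
length at least $d(h^ia,h^{i'}b)$.

We claim that no path from $(a,0)$ to $(b,kN)$, where $k\in\Z$, is shorter than $d(a,b)$. Suppose
there is one. Then $k\neq0$. The path has fewer than $\Delta$ horizontal edges, so one of its at
most $\Delta$ vertical stretches changes the second coordinate by more than $|\A|$. If $(c,i)$ is
the upper end of this stretch, then $c,hc,\ldots,h^{|\A|}c$ all lie in $\A$. Two of these points
coincide, whence $h^Nc=c$. Splitting the path at $(c,i)$, we see that its length is at least
$$
d(a,h^ic)+d(h^ic,h^{kN}b)=d(a,h^ic)+d(h^ic,b)\geq d(a,b),
$$
which is a contradiction.

Reduce the second coordinate modulo $N$, give the resulting finite connected graph its path
pseudometric, and let $\B$ be the metric quotient. Paths lift to $\A\times\Z$, so by the claim
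$a\mapsto(a,0)$ embeds $\A$ isometrically in $\B$. The shift $(a,i)\mapsto(a,i+1)$ induces an
isometry $\beta$ of $\B$, and $\beta(a,0)=(a,1)=(ha,0)$ in $\B$ for $a\in D$.
\end{proof}

To deduce (F2), take a basic open set $\{f\mid f|_{\A_0}=h|_{\A_0}\}$, apply the lemma to
$\A=\A_0\cup h[\A_0]$, and realise $\B$ inside $\QU$ over $\A$.

\subsection{Free amalgams of metric spaces}
Let $(Y,d)$ be a rational metric space and let $(\B_l,d_l)$ be a family of finite rational metric
spaces. Suppose that each $\B_l$ meets $Y$ in a non-empty common subspace $\A_l$ and that the sets
$\B_l\setminus\A_l$ are pairwise disjoint. The {\em free amalgam} is the set $Y\cup\bigcup_l\B_l$
with the shortest path metric, where each step of a path is taken inside $Y$ or inside a single
$\B_l$. Since $d$ and $d_l$ agree on $\A_l$, the triangle inequality removes any detour from $Y$
into $\B_l$ and back, or from $\B_l$ into $Y$ and back. So the given metrics are preserved, and
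for $y\in Y$, $b\in\B_l$, $b'\in\B_{l'}$ and $l\neq l'$ we have
\begin{align*}
d(b,y)&=\min_{a\in\A_l}\big(d_l(b,a)+d(a,y)\big),\\
d(b,b')&=\min_{a\in\A_l,\ a'\in\A_{l'}}\big(d_l(b,a)+d(a,a')+d_{l'}(a',b')\big).
\end{align*}
In particular, distinct points are at a positive rational distance.

\subsection{A labelled Kat\v etov tower}
We define countable rational metric spaces $Y_0\subseteq Y_1\subseteq\ldots$, all disjoint from
$\Omega$, with compatible isometric actions of $\Sym$. Let $Y_0$ consist of a single point $o$. A
{\em pattern} over $Y_k$ is a triple $T=(\A,F,\rho)$, where $\A\subseteq Y_k$ is finite and
non-empty, $F\subseteq\Omega$ is finite, and $\rho$ is a rational metric on $\A\cup F$ extending
the metric of $\A$. There are countably many patterns. For each of them, attach to $Y_k$ a copy of
$(\A\cup F,\rho)$ along $\A$, and denote the new points by $[T,i]$, $i\in F$. Let $Y_{k+1}$ be the
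free amalgam.

A permutation $\sigma$ of $\Omega$ acts on $Y_k\cup\Omega$ and hence on patterns, by
$$
\sigma T=(\sigma\A,\sigma F,\rho'),\qquad\text{where }\rho'(\sigma u,\sigma v)=\rho(u,v).
$$
We extend the action to $Y_{k+1}$ by
$$
\sigma[T,i]=[\sigma T,\sigma i].
$$
Then $\sigma$ maps the copy attached for $T$ isometrically onto the copy attached for $\sigma T$,
so it is an isometry of $Y_{k+1}$. The patterns with $|F|=1$ ensure that $Y=\bigcup_kY_k$ realises
all rational one point extensions of its finite subspaces. We can therefore identify $Y$ with
$\QU$.

\begin{prop}\label{metric}
This action defines a topological group embedding of $\Sym$ into $\Iso$ under which generic
permutations are rich.
\end{prop}

\begin{proof}
Each $y\in Y$ has a finite {\em support}, that is, a finite subset of $\Omega$ whose pointwise
stabiliser fixes $y$. Indeed, $\emptyset$ supports $o$, and $[(\A,F,\rho),i]$ is supported by the
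union of $F$ with supports of the points of $\A$. So the homomorphism is continuous. Conversely,
every $i\in\Omega$ occurs in some point $[T,i]$, and a permutation fixing this point fixes $i$. So
the homomorphism is a topological embedding.

Now let $\sigma$ be generic. Any finite subset of $\Omega$ is fixed pointwise by a positive power
of $\sigma$. Hence all $\sigma$-orbits in $Y$ are finite, which gives (a).

Let $\A$, $\B$ and $\beta$ be as in (b). We may assume that $\A\neq\emptyset$. For otherwise we
add $o$ to both $\A$ and $\B$, as a fixed point of $\beta$ at one large rational distance from all
points of $\B$. Choose $k$ with $\A\subseteq Y_k$. By $(*)$, we can identify $\B\setminus\A$ with
a $\sigma$-invariant set $F\subseteq\Omega$ in such a way that $\beta$ agrees with $\sigma$ on
$F$, and thus on all of $\B=\A\cup F$. If $\rho$ is the metric of $\B$, then $T=(\A,F,\rho)$ is a
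pattern over $Y_k$, and $\sigma T=T$ because $\beta$ is an isometry. Let $j\colon\B\to Y_{k+1}$ be
the isometric embedding given by $j|_\A={\rm id}$ and $j(i)=[T,i]$ for $i\in F$. Then
$$
\sigma j(i)=[\sigma T,\sigma i]=[T,\beta i]=j(\beta i),
$$
and so $\sigma j=j\beta$.
\end{proof}

With Lemma \ref{rich}, this proves Theorems \ref{transfer} and \ref{main} for $\Iso$.

\end{document}
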